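# The exact range of mixed weights for parabolic equations with measurable coefficients on conic domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all powers of the distances to the vertex and to the boundary for which the Dirichlet problem for $u_t=a^{ij}(t)u_{x^ix^j}+f$ on a cone is well posed in weighted Sobolev spaces of any order. The coefficients are measurable, and no regularity of the cone is assumed. The admissible powers form an open rectangle, whose sides are given by $L_p$ decay rates of a survival probability. On $C^1$ cones and convex cones, the interval for the boundary power is that of the half space. The interval for the vertex power contains the one found by Kim, Lee and Seo, and it can be strictly larger even on a planar sector.

## 1. Introduction

Solutions of Dirichlet problems lose regularity near corners, and near boundary points where the free term is singular. Weighted Sobolev spaces absorb this loss, but only for certain weights. This article identifies all such power weights on a cone.

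We consider the equation
$$u_t=\mathcal Lu+f,\qquad \mathcal L=\sum_{i,j=1}^d a^{ij}(t)D_{ij},\tag{1.1}$$
with zero initial and boundary values on $\mathcal D=\{x\ne0: x/|x|\in\mathcal M\}$, where $\mathcal M\subset S^{d-1}$ is open. Let $\rho_\circ$ and $\rho$ be the distances to the vertex and to the boundary. For $\mathcal M$ of class $C^2$, Kim, Lee and Seo [KLS1] proved unique solvability and the estimate
$$\sum_{k\le n+2}\int_0^T\!\!\int_{\mathcal D}|\rho^{k-1}D^ku|^p\rho_\circ^{\theta-\Theta}\rho^{\Theta-d}\,dxdt\le N\sum_{k\le n}\int_0^T\!\!\int_{\mathcal D}|\rho^{k+1}D^kf|^p\rho_\circ^{\theta-\Theta}\rho^{\Theta-d}\,dxdt\tag{1.2}$$
under the conditions
$$d-1<\Theta<d-1+p,\qquad p(1-\lambda_c^+)<\theta<p(d-1+\lambda_c^-).\tag{1.3}$$
Here $\lambda_c^\pm$ are the critical exponents of Kozlov and Nazarov [KN]. They measure the decay of solutions at the vertex at the worst instant of time.

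We prove, without any regularity of $\mathcal M$, that unique solvability and (1.2) hold **if and only if**
$$d+p(1-\beta_p^+)<\Theta<d+p(\beta_{p'}^--1),\qquad p(1-\lambda_p^+)<\theta<p(d-1+\lambda_{p'}^-).\tag{1.4}$$
The new exponents measure decay at the boundary and at the vertex in the $L_p$ mean. On $C^1$ cones and convex cones, the first condition is exactly $d-1<\Theta<d-1+p$.

The second condition is implied by the corresponding one in (1.3), but the two are not equivalent. Take the sector of opening $3\pi/2$ and $3/2\le p\le3$. For each $\varepsilon>0$ we construct an operator for which (1.3) requires $|\theta-p|<\varepsilon p$, whereas the exact range is $p/3<\theta<5p/3$. A variant of this operator gives a negative answer to a question of Kozlov and Nazarov about piecewise constant coefficients. More generally, $\lambda_p^\pm>\lambda_c^\pm$ whenever $\lambda_c^\pm$ lies below the exponents of all constant matrices in the closed convex hull of the values of $a$.

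The interval for $\Theta$ goes back to Krylov [Kr1] for the half space and to Kim and Krylov [KK] for $C^1$ domains. Vertex weights for the heat equation were studied by Nazarov [N] and Solonnikov [So]. Time-measurable coefficients on $C^{1,1}$ cones were treated in [KN], with the interval for $\theta$ in (1.3). The proof in [KLS1] rests on the Green's function bound of [KLS2]. That bound was extended to polyhedral cones in [KLS3], again with pointwise exponents.

For rough domains, Kim [K] and Seo [S] obtained sufficient conditions from Hardy's inequality and, in [S], from superharmonic weights. In particular, [S] covers (1.1) with $\theta=\Theta\in(d-1,d-1+p)$ on convex domains and on domains with a vanishing exterior Reifenberg condition. Cioica-Licht, Lorist and Werner [CLW] established an $H^\infty$-calculus for the Laplacian on cones with mixed weights. I know of no earlier necessary and sufficient condition for time-dependent coefficients on cones.

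The proof has three steps.

- We bound the Green's function by two survival probabilities and a Gaussian. Factorizations of this type are known for heat kernels; see Varopoulos [V]. Splitting the Green operator by the elapsed time then allows us to use only $L_p$ means of the survival probabilities.
- Derivatives are estimated by Krylov's localization, as in [KLS1].
- For necessity, we show that a bounded solution operator must preserve positivity, and we recover the decay rates from it. The endpoints are excluded because well-posedness is an open condition.

Section 2 states the results. Sections 3 and 4 contain the estimates for $u$ and for its derivatives. The main theorem is proved in Section 5, and the exponents are evaluated in Section 6.

**Notation.**

- $p'=p/(p-1)$, $B_r(z)$ is an open ball, and $B_r=B_r(0)$. For an interval $J$, $mJ$ is the concentric interval $m$ times as long.
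- $\langle g\rangle_{p,U}=|U|^{-1/p}\|g\|_{L_p(U)}$ for $1\le p\le\infty$. Functions on $\mathcal D$ are extended by zero.
- $N,C,c$ are positive constants that may change from line to line. We write $A\sim B$ if $N^{-1}A\le B\le NA$.
- $\psi$ is a regularized distance on $\mathcal D$, so $\psi\sim\rho$ and $|D^k\psi|\le N_k\rho^{1-k}$.
- $\chi:\mathbb R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The functions $\eta_m=\chi(m\psi)(1-\chi(|x|/m))$ belong to $C_c^\infty(\mathcal D)$, eventually equal $1$ on each compact subset of $\mathcal D$, and satisfy $\rho^k|D^k\eta_m|\le N_k$.

## 2. The main result on conic domains

Let $d\ge2$. As in [KLS1], $\mathcal M$ is a nonempty open subset of $S^{d-1}$ that is not dense. Nothing more is assumed unless stated. Put $\rho_\circ(x)=|x|$ and $\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\mathcal D)$, so that $\rho\le\rho_\circ$. The symmetric matrix $a(t)$ is measurable on $\mathbb R$, and for some $\nu_1,\nu_2>0$,
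$$\nu_1|\xi|^2\le a(t)\xi\cdot\xi\le\nu_2|\xi|^2.\tag{2.1}$$
We write $\mathcal P=\partial_t-\mathcal L$, and $\hat{\mathcal L}$ for the operator with coefficients $a(-t)$. An open time interval $\mathcal I$, bounded or not, is fixed throughout.

For $1<p<\infty$ and $\theta,\Theta\in\mathbb R$, set
$$\mu=1+\frac{\theta-d}{p},\qquad\alpha=1+\frac{\Theta-d}{p},\qquad w=\rho_\circ^{\mu-\alpha}\rho^\alpha .$$
For a bounded interval $J=(T_0,T_1)$ and an integer $n\ge0$, define $F^n(J)$ and $E^n(J)$ by the norms
$$\|f\|_{F^n}=\sum_{k\le n}\|w\rho^kD^kf\|_p,\qquad\|u\|_{E^n}=\sum_{k\le n+2}\|w\rho^{k-2}D^ku\|_p+\|u_t\|_{F^n},$$
where $\|\cdot\|_p$ is the norm of $L_p(J\times\mathcal D)$. Elements of $E^n$ are required to vanish at $t=T_0$. These are the spaces $\mathbb K^n_{p,\theta+p,\Theta+p}$ and $\mathcal K^{n+2}_{p,\theta,\Theta}$ of [KLS1].

**Definition 2.1.** The pair $(\theta,\Theta)$ is *admissible of order $n$* if $\mathcal P:E^n(J)\to F^n(J)$ is bijective for every bounded $J\subset\mathcal I$, and the inverses are bounded uniformly in $J$.

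For $\mathcal I=(0,\infty)$ it suffices to consider $J=(0,T)$, by extending functions by zero to earlier times. In that case admissibility is precisely the conclusion of the main theorem of [KLS1].

Given $(t,x)$, let
$$X_\sigma=x+\int_0^\sigma\sqrt{2a(t-s)}\,dW_s,$$
where $W$ is a Brownian motion. Let $\tau_O$ be the exit time of $X$ from an open set $O$. The Green's function $G^O(t,s,x,\cdot)$ is the density of $X_{t-s}$ on the event $\{\tau_O>t-s\}$. On $J=(T_0,T_1)$ we put
$$\mathcal G^Of(t,x)=\int_{T_0}^t\int_OG^O(t,s,x,y)f(s,y)\,dyds.$$
The superscript is omitted when $O=\mathcal D$. The *survival probabilities* are
$$h_R^+(t,x)=\int_{\mathcal D}G(t,t-R^2,x,y)\,dy,\qquad h_R^-(s,y)=\int_{\mathcal D}G(s+R^2,s,x,y)\,dx.$$
We set them equal to zero unless $[t-R^2,t]$, respectively $[s,s+R^2]$, lies in $\mathcal I$. They take values in $[0,1]$ and decrease as $R$ grows. Time reversal exchanges them, so we prove statements about exponents only for the sign $+$.

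**Definition 2.2.** Let $1<p\le\infty$. The *vertex exponent* $\lambda_p^\pm$ is the supremum of the $\lambda\ge0$ for which
$$\langle h_R^\pm\rangle_{p,J\times B_r}\le N(r/R)^\lambda.\tag{2.2}$$
The *boundary exponent* $\beta_p^\pm$ is the supremum of the $\beta\ge0$ for which
$$\langle h_R^\pm1_{\{\rho<r\}}\rangle_{p,J\times B_R(z)}\le N(r/R)^\beta.\tag{2.3}$$
In both cases one constant $N$ must serve for all $0<r\le R$ and all intervals $J$ of length $R^2$. In (2.3) it must also serve for all $|z|\ge2R$.

For comparison, let $\mathcal M$ be Lipschitz and put $Q_R=(t_0-R^2,t_0]\times(\mathcal D\cap B_R)$. The exponent $\lambda_c^+$ of [KN] is the supremum of the $\lambda\ge0$ such that
$$|u(t,x)|\le K_0(|x|/R)^\lambda\sup_{Q_{3R/4}}|u|\quad\text{in }Q_{R/2}\tag{2.4}$$
for all $R$, all $t_0$, and all solutions of $\mathcal Pu=0$ in $Q_R$ that have locally finite energy and vanish on $\partial\mathcal D$. The same definition for $\hat{\mathcal L}$ gives $\lambda_c^-$.

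For a constant positive definite matrix $A$, let $\Lambda_A$ be the first Dirichlet eigenvalue of the Laplace–Beltrami operator on $(A^{-1/2}\mathcal D)\cap S^{d-1}$, and put
$$\lambda(A)=-\tfrac{d-2}{2}+\sqrt{\Lambda_A+\tfrac{(d-2)^2}{4}}.$$

The next three propositions are proved in Section 6.

**Proposition 2.3.** *Let $1<p<\infty$. If $\mathcal M$ is Lipschitz, then $\beta_p^\pm\le1+1/p$. If $\mathcal M$ is $C^1$ or $\mathcal D$ is convex, then $\beta_p^\pm=1+1/p$.*

**Proposition 2.4.** *Let $1<p<\infty$.*

*(i) If $a\equiv A$, then $\lambda_p^\pm=\lambda_\infty^\pm=\lambda(A)$.*

*(ii) If $\mathcal M$ is Lipschitz, then $\lambda_p^\pm\ge\lambda_\infty^\pm\ge\lambda_c^\pm$.*

*(iii) Let $\mathcal M$ be Lipschitz. Suppose that $a$ takes values in a compact convex set $\mathcal A$ of matrices satisfying (2.1), and put $\lambda_{\mathcal A}=\inf_{A\in\mathcal A}\lambda(A)$. For each $\lambda\in(0,\lambda_{\mathcal A})$ there is $q=q(\mathcal M,\mathcal A,\lambda)\in(0,1]$ such that*
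$$\lambda_p^\pm\ge(1-q/p)\lambda_\infty^\pm+(q/p)\lambda.$$
*In particular, $\lambda_c^\pm<\lambda_{\mathcal A}$ implies $\lambda_p^\pm>\lambda_c^\pm$.*

**Proposition 2.5.** *Let $\mathcal D=\mathbb R^2\setminus\{x^1\le0,\ x^2\le0\}$ and $\varepsilon>0$. There is a coefficient $a$ taking two values $A_0,A_1$, with $\lambda(A_0)=\lambda(A_1)=2/3$, such that $\lambda_c^\pm\le\lambda_\infty^\pm\le\varepsilon$ and*
$$\min\{\tfrac23,\tfrac2p\}\le\lambda_p^\pm\le\min\{\tfrac23,\tfrac2p+\varepsilon\},\qquad1<p<\infty.$$

We can now state the main theorem.

**Theorem 2.6.** *Let $1<p<\infty$ and $\theta,\Theta\in\mathbb R$. The following are equivalent.*

*(a) The pair $(\theta,\Theta)$ is admissible of some order $n\ge0$.*

*(b) The pair $(\theta,\Theta)$ is admissible of every order $n\ge0$.*

*(c) The inequalities (1.4) hold.*

*In this case the solution of (1.1) is $u=\mathcal Gf$. The constant in $\|u\|_{E^n}\le N\|f\|_{F^n}$ depends on $\mathcal L$ only through $\nu_1,\nu_2$ and the exponents and constants in (2.2) and (2.3).*

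Together with Proposition 2.3 this gives the following.

**Corollary 2.7.** *If $\mathcal M$ is $C^1$ or $\mathcal D$ is convex, then $(\theta,\Theta)$ is admissible if and only if*
$$d-1<\Theta<d-1+p\quad\text{and}\quad p(1-\lambda_p^+)<\theta<p(d-1+\lambda_{p'}^-).$$
*These conditions are necessary on every Lipschitz cone.*

**Remark 2.8.** For $\mathcal M$ of class $C^2$, [KLS1] also gives a range valid uniformly for all operators satisfying (2.1). It is (1.3) with the exponent $\lambda_c(\nu_1,\nu_2)$, defined by requiring one constant $K_0$ in (2.4) for the whole class. Let $\mathcal A$ consist of all matrices satisfying (2.1). Then $\lambda_c(\nu_1,\nu_2)\le\lambda_{\mathcal A}$.

If equality holds, constant coefficients show that no larger open interval of $\theta$ is possible. Otherwise the uniform interval can be enlarged at both ends, since the constants in the proofs of Propositions 2.3 and 2.4(iii) are uniform over the class.

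The second alternative occurs on every sector of opening in $(\pi,2\pi)$ once $\nu_2/\nu_1$ is large. Indeed, such a sector has $\lambda_{\mathcal A}\ge1/2$ and is a linear image of the sector in Proposition 2.5.

**Remark 2.9.** We do not claim that the intervals (1.4) are nonempty on every cone. They are nonempty if Hardy's inequality $\|\varphi/\rho\|_{L_2}\le N\|\nabla\varphi\|_{L_2}$ holds on $C_c^\infty(\mathcal D)$, as it does on Lipschitz cones. To see this, follow [K] and multiply the equation by $|u|^{p-2}u$ on bounded smooth subdomains. This gives (3.3) below for $\theta=\Theta=d-2+p$, and Section 5 deduces admissibility from (3.3).

## 3. Key estimate

In terms of $\mu$ and $\alpha$, condition (1.4) consists of
$$\mu>2-\tfrac dp-\lambda_p^+,\qquad\alpha>2-\beta_p^+,\tag{3.1}$$
$$\mu<\tfrac d{p'}+\lambda_{p'}^-,\qquad\alpha<\beta_{p'}^-.\tag{3.2}$$
We call $(\hat{\mathcal L},-\mathcal I,p',2-\mu,2-\alpha)$ the *dual data*. Their weight is $w^*=\rho^2/w$, and (3.2) is (3.1) for the dual data.

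**Lemma 3.1.** *Let $J\subset\mathcal I$ be bounded.*

*(i) If (3.1) and (3.2) hold, then, with $N$ independent of $J$,*
$$\|w\rho^{-2}\mathcal Gf\|_p\le N\|wf\|_p.\tag{3.3}$$

*(ii) If only (3.1) holds, the left side of (3.3) is finite for every bounded $f$ that vanishes for $x$ outside a compact subset of $\mathcal D$.*

We use the following standard consequences of the Markov property and Itô's formula. They hold for every open set $O$.

- **(G1)** $0\le G^O(t,s,x,y)\le N(t-s)^{-d/2}e^{-c|x-y|^2/(t-s)}$. The kernel satisfies the Chapman–Kolmogorov identity, increases with $O$, and converges along increasing unions. Also $G^O(t,s,x,y)=\hat G^O(-s,-t,y,x)$, where $\hat G^O$ belongs to $\hat{\mathcal L}$.
- **(G2)** For bounded $f$, the function $\mathcal G^Of$ solves $\mathcal Pu=f$, $u(T_0)=0$, in the sense of distributions on $O$. The function $\int G^O(t,T_0,x,y)\,dy$ solves $\mathcal Pu=0$ for $t>T_0$.
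- **(G3)** If $u\in W_p^{1,2}$ vanishes at $T_0$ and for $x$ outside a compact subset of $O$, then $u=\mathcal G^O\mathcal Pu$.
- **(G4)** If $f\ge0$ is bounded and $u\ge0$ solves $\mathcal Pu=f$ in $J\times O$, then $u\ge\mathcal G^Of$.
- **(G5)** $\mathbb P(\sup_{\sigma\le R^2}|X_\sigma-x|\ge LR)\le Ne^{-cL^2}$.

For $\varepsilon\in(0,1)$ put $H_R^\pm=(h_R^\pm)^{1-\varepsilon}$. Jensen's inequality gives $\langle H_R^\pm1_V\rangle_{p,U}\le\langle h_R^\pm1_V\rangle_{p,U}^{1-\varepsilon}$ for measurable sets $U,V$.

**Lemma 3.2.** *If $s,t\in\mathcal I$ and $3R^2\le t-s\le12R^2$, then*
$$G(t,s,x,y)\le NR^{-d}H_R^+(t,x)H_R^-(s,y)e^{-c|x-y|^2/R^2},$$
*where $N$ and $c$ depend only on $d,\nu_1,\nu_2,\varepsilon$.*

*Proof.* Apply the Chapman–Kolmogorov identity at the times $s+R^2$ and $t-R^2$, and bound the middle kernel by $NR^{-d}$. This gives $G\le NR^{-d}h_R^+(t,x)h_R^-(s,y)$. Multiply the $(1-\varepsilon)$-th power of this bound by the $\varepsilon$-th power of the bound in (G1). ∎

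Define
$$w_R=(\rho_\circ+R)^{\mu-\alpha}(\rho+R)^\alpha,\qquad\Phi_R=\frac{w}{w_R}\,\frac{R(\rho+R)}{\rho^2}\,H_R^+ .$$

**Lemma 3.3.** *Assume (3.1). For all sufficiently small $\varepsilon$ there is $\delta>0$ such that*
$$\langle\Phi_R1_{\{r/2\le\rho<r\}}\rangle_{p,J\times B_R(z)}\le N\min\{r/R,R/r\}^\delta\tag{3.4}$$
*for all $r,R>0$, all $z\in\mathbb R^d$, and all intervals $J$ of length $R^2$.*

*Proof.* Where $\rho\ge cR$ we have $w\sim w_R$. Hence, without any hypothesis on $\mu$ and $\alpha$,
$$\Phi_R\le N(c)R/\rho\quad\text{on }\{\rho\ge cR\}.\tag{3.5}$$
So we may assume $r\le R$. Choose $\lambda,\beta\ge0$ satisfying (2.2) and (2.3), and then $\varepsilon,\delta>0$, so that
$$\mu-2+\tfrac dp+(1-\varepsilon)\lambda\ge2\delta,\qquad\alpha-2+(1-\varepsilon)^2\beta\ge2\delta.\tag{3.6}$$
On the layer $\{r/2\le\rho<r\}$,
$$\Phi_R\sim\Big(\frac{|x|}{|x|+R}\Big)^{\mu-\alpha}\Big(\frac rR\Big)^{\alpha-2}H_R^+.\tag{3.7}$$
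If $|z|\ge2R$, the first factor is comparable to $1$ on $B_R(z)$, and (3.4) follows from (2.3).

Let $|z|<2R$. The part of the layer in $B_R(z)$ is covered by the shells $U_\ell=\{12\ell\le|x|<24\ell\}$, where $\ell=2^jr/24<R/4$ and $j\ge0$. We claim that
$$\langle h_R^+1_{\{\rho<r\}}\rangle_{p,J\times U_\ell}\le N(r/\ell)^{(1-\varepsilon)\beta}(\ell/R)^\lambda.\tag{3.8}$$

For $s\in(t-4\ell^2,t-3\ell^2)$, the Chapman–Kolmogorov identity gives
$$h_R^+(t,x)\le\int G(t,s,x,y)h_{R/2}^+(s,y)\,dy.$$
Cover $J$ by disjoint intervals $J'$ of length $\ell^2$. Apply Lemma 3.2 at scale $\ell$, average in $s$, and use Hölder's inequality. For $(t,x)\in J'\times U_\ell$ this yields
$$h_R^+(t,x)^p\le NH_\ell^+(t,x)^p\,\ell^{-d-2}\int_{9J'}\int e^{-c|y|^2/\ell^2}h_{R/2}^+(s,y)^p\,dyds.$$

The shell is covered by boundedly many balls $B_\ell(z')$ with $|z'|\ge12\ell$. By (2.3), or trivially if $r>\ell$,
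$$\int_{J'\times U_\ell}(H_\ell^+)^p1_{\{\rho<r\}}\le N\ell^{d+2}(r/\ell)^{(1-\varepsilon)\beta p}.$$
Summing over $J'$, we obtain
$$\int_{J\times U_\ell}(h_R^+)^p1_{\{\rho<r\}}\le N(r/\ell)^{(1-\varepsilon)\beta p}\int_{3J}\int e^{-c|y|^2/\ell^2}(h_{R/2}^+)^p\,dyds.$$
By (2.2) and $h\le1$, the integral of $(h_{R/2}^+)^p$ over $3J\times B_\varrho$ is at most $NR^2\varrho^d(\varrho/R)^{\lambda p}$ for every $\varrho>0$. Taking $\varrho=2^i\ell$ and summing over $i\ge0$ bounds the last double integral by $NR^2\ell^d(\ell/R)^{\lambda p}$. This proves (3.8).

By (3.6)–(3.8), the contribution of $U_\ell$ to (3.4) is at most
$$N(\ell/R)^{\mu-2+d/p+(1-\varepsilon)\lambda}(r/\ell)^{\alpha-2+(1-\varepsilon)^2\beta}\le N(r/R)^{2\delta}.$$
There are at most $N(1+\log(R/r))$ shells, and (3.4) follows. ∎

*Proof of Lemma 3.1.* (i) We must bound, on $L_p(J\times\mathcal D)$, the operator $K$ with kernel
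$$w(x)\rho(x)^{-2}\,G(t,s,x,y)\,w^*(y)\rho(y)^{-2}.$$
For $k,i,j\in\mathbb Z$ put $R=2^k$. Let $K_{kij}$ be the part of $K$ on which
$$3R^2\le t-s<12R^2,\qquad2^{i-1}R\le\rho(x)<2^iR,\qquad2^{j-1}R\le\rho(y)<2^jR.$$

Define $\Phi_R^*$ like $\Phi_R$, using $w^*$, $w_R^*=(\rho+R)^2/w_R$ and $H_R^-$. By Lemma 3.3 for the dual data, it satisfies (3.4) with $p'$ in place of $p$. Since $\rho$ and $\rho_\circ$ are $1$-Lipschitz,
$$\frac{w_R(x)}{w_R(y)}\,\frac{\rho(y)+R}{\rho(x)+R}\le(1+|x-y|/R)^C.$$
Lemma 3.2 therefore bounds the kernel of $K_{kij}$, on its support, by
$$NR^{-d-2}\Phi_R(t,x)\Phi_R^*(s,y)e^{-c|x-y|^2/R^2}.$$

Partition space-time into boxes, each the product of an interval of length $R^2$ and a cube of diameter $R$. For two boxes $Q,Q'$ at spatial distance $D$, Hölder's inequality and (3.4) give
$$\|1_QK_{kij}1_{Q'}\|\le N2^{-\delta(|i|+|j|)}e^{-cD^2/R^2}.$$
This operator vanishes unless the boxes are within $12R^2$ of each other in time. Young's inequality on the lattice of boxes gives $\|K_{kij}\|\le N2^{-\delta(|i|+|j|)}$.

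For fixed $i,j$ and different $k$, the operators $K_{kij}$ act from disjoint layers into disjoint layers. Hence $\sum_kK_{kij}$ obeys the same bound. Summation over $i,j$ proves (3.3).

(ii) Only scales with $3R^2\le|J|$ occur, and $\rho$ is bounded below on the support of $f$. Thus only indices $j\ge-j_0$ contribute, for some $j_0$. For these, (3.5) gives the required bound on $\Phi_R^*$, so (3.2) is not needed. ∎

## 4. Estimate of high order derivatives

We recall the whole-space result for coefficients depending only on time; see [Kr2]. For $\kappa\ge0$ and $g\in L_p(J\times\mathbb R^d)$, the problem $(\mathcal P+\kappa)v=g$, $v(T_0)=0$, has a unique solution in $W_p^{1,2}$, and
$$\kappa\|v\|_{L_p}+\|D^2v\|_{L_p}+\|v_t\|_{L_p}\le N(d,p,\nu_1,\nu_2)\|g\|_{L_p}.\tag{4.1}$$
Fix a Whitney cover of $\mathcal D$ by balls $B_{\ell_i}(x_i)$ with $\ell_i=\rho(x_i)/4$, whose doubles have bounded overlap. On each double, $w\sim w(x_i)$ and $\rho\sim\ell_i$.

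**Lemma 4.1.** *Let $\mu,\alpha\in\mathbb R$, $f\in F^n(J)$ and $w\rho^{-2}u\in L_p$. If $\mathcal Pu=f$ and $u(T_0)=0$ in the sense of distributions on $\mathcal D$, then*
$$\|u\|_{E^n}\le N\big(\|w\rho^{-2}u\|_p+\|f\|_{F^n}\big),$$
*with $N$ independent of $J$.*

*Proof.* The usual interior estimate, obtained from (4.1) by mollifying, cutting off and differentiating in $x$, reads
$$\sum_{k\le n+2}\ell_i^k\|D^ku\|_{L_p(J\times B_{\ell_i}(x_i))}\le N\|u\|_{L_p(J\times B_{2\ell_i}(x_i))}+N\sum_{k\le n}\ell_i^{k+2}\|D^kf\|_{L_p(J\times B_{2\ell_i}(x_i))}.$$
Multiply by $w(x_i)\ell_i^{-2}$, raise to the power $p$, and sum over $i$. The equation then controls $u_t$. ∎

**Lemma 4.2.** *(i) Admissibility of order $n$ implies admissibility of order $0$.*

*(ii) The pairs admissible of order $0$ form an open set.*

*(iii) Admissibility of order $0$ passes to the dual data. After time reversal, the dual solution operator is the adjoint of the original one.*

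*Proof.* (i) Let $\zeta_i$ be a partition of unity adapted to the Whitney cover. Let $\tilde\zeta_i$ be cutoffs equal to $1$ on the balls and supported in their doubles. Given $f\in F^k$, solve $(\mathcal P+\ell_i^{-2})v_i=\zeta_if$ in $J\times\mathbb R^d$ and put $v=\sum\tilde\zeta_iv_i$.

The error $\mathcal Pv-f$ involves only the $v_i$ and their first derivatives. Thus (4.1) gives
$$\|v\|_{E^k}+\|\mathcal Pv-f\|_{F^{k+1}}\le N\|f\|_{F^k}.$$
After $n$ such steps, an equation with data in $F^0$ is reduced to one with data in $F^n$. This proves existence and the estimate. Uniqueness follows because, by Lemma 4.1, a homogeneous solution in $E^0$ belongs to $E^n$.

(ii) Put $\phi=\psi^{\varepsilon_1}\rho_\circ^{\varepsilon_2}$. Multiplication by $\phi$ maps the spaces with parameters $(\mu+\varepsilon_1+\varepsilon_2,\alpha+\varepsilon_1)$ isomorphically onto those with parameters $(\mu,\alpha)$. For small $\varepsilon_1,\varepsilon_2$, the operator $\phi\mathcal P\phi^{-1}-\mathcal P:E^0\to F^0$ has norm at most $N(|\varepsilon_1|+|\varepsilon_2|)$, uniformly in $J$. A Neumann series finishes the proof.

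(iii) Let $\mathcal S=\mathcal P^{-1}$ and $\mathcal P^*=-\partial_t-\mathcal L$. Since $w^{-1}=w^*\rho^{-2}$, the adjoint of $\mathcal S$ satisfies
$$\|w^*\rho^{-2}\mathcal S^*g\|_{p'}\le N\|w^*g\|_{p'}.$$
For $\varphi\in C_c^\infty((T_0,\infty)\times\mathcal D)$ we have $\mathcal S\mathcal P\varphi=\varphi$ on $J$. Hence $v=\mathcal S^*g$ solves $\mathcal P^*v=g$, $v(T_1)=0$, in distributions. Lemma 4.1 places it in the dual solution space.

For any $v$ in that space and any $u\in E^0$, we have $\int v\,\mathcal Pu=\int u\,\mathcal P^*v$. Indeed, this holds for $\eta_mu$, and $\eta_mu\to u$ in $E^0$. Since $\mathcal P$ is onto, $\mathcal P^*v=0$ forces $v=0$. ∎

## 5. The proof of Theorem 2.6

The following lemma on extension across the boundary is used several times.

**Lemma 5.1.** *Let $I$ be an open interval and $U\subset\mathbb R^d$ an open set. Suppose that $\rho^{-2}V$ is integrable on $I\times(\mathcal D\cap U')$ for every $U'\Subset U$.*

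*(i) If $\mathcal PV=0$, or $\mathcal PV\le0$, in $I\times(\mathcal D\cap U)$, then the extension of $V$ by zero satisfies the same relation in $I\times U$.*

*(ii) If $\mathcal PV=0$ in $I\times(\mathcal D\cap U)$, and $U$ is connected and meets $\mathbb R^d\setminus\overline{\mathcal D}$, then $V=0$ in $I\times U$.*

*Proof.* Test the relation with $\varphi\chi(m\psi)$, where $0\le\varphi\in C_c^\infty(I\times U)$. The terms containing derivatives of $\chi(m\psi)$ are bounded by $N\int\rho^{-2}|V|$ over $\operatorname{supp}\varphi\cap\{0<\rho\le N/m\}$. They tend to zero, which proves (i).

A locally integrable solution of $\mathcal PV=0$ is continuous and real analytic in $x$. This follows by representing a cutoff of $V$ through the Gaussian fundamental solution. The extension of $V$ vanishes on a nonempty open subset of $U$, so (ii) follows. ∎

*Proof of Theorem 2.6.* It is clear that (b) implies (a).

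**Sufficiency: (c) implies (b).** Let $f\in F^n(J)$, and approximate it in $F^0$ by bounded functions with compact support. By (G2) and (3.3), $u=\mathcal Gf$ solves the equation in distributions. Lemma 4.1 and (3.3) give $\|u\|_{E^n}\le N\|f\|_{F^n}$.

For any $u\in E^0$, (G3) gives $\eta_mu=\mathcal G\mathcal P(\eta_mu)$. Letting $m\to\infty$ and using (3.3), we get $u=\mathcal G\mathcal Pu$. This proves uniqueness.

**Necessity: (a) implies (c).** By Lemma 4.2, the pair is admissible of order $0$, and so are the dual data. Write $\mathcal S$ for the solution operator. Call it *positive* if $f\ge0$ implies $\mathcal Sf\ge0$, on every $J$. This property passes to the adjoint.

**Step 1. We have $0<\alpha<2$.** Suppose $\alpha\le0$. Take a ball $B\Subset\mathcal D$ and a nonzero $f\ge0$ in $C_c^\infty(J\times B)$, and let $u=\mathcal Sf$. Then $\rho^{-2}u$ is integrable on bounded sets away from the vertex.

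Lemma 5.1(ii), with $U=\mathbb R^d\setminus(\overline B\cup\{0\})$, shows that $u$ vanishes outside $\overline B$. By (G3), $u=\mathcal G^{\mathbb R^d}f$. But this function is positive for every $x$ at late times, a contradiction. So $\alpha>0$, and duality gives $\alpha<2$.

**Step 2. The negative part of a solution.** Assume $\alpha\le2/p'$. Let $f\in F^0$ be bounded and nonnegative, and let $u=\mathcal Sf$. By interior regularity, $u$ is locally in $W_q^{1,2}$ for every $q<\infty$.

Put $V=(u^-)^p$, extended by zero to $t\le T_0$. The function $s\mapsto(s^-)^p$ is convex and nonincreasing, so $\mathcal PV\le0$ in $(-\infty,T_1)\times\mathcal D$. Since $\rho\le\rho_\circ$ and $\alpha-2\le-2/p$,
$$\rho^{-2}V\le\rho_\circ^{(2/p'-\mu)p}\,|w\rho^{-2}u|^p.\tag{5.1}$$
Lemma 5.1(i) now gives
$$\mathcal PV\le0\quad\text{in }(-\infty,T_1)\times(\mathbb R^d\setminus\{0\}).\tag{5.2}$$

If also $\mu\le2/p'$, then (5.1) shows that (5.2) holds across the vertex and that $Ve^{-|x|}$ is integrable. Gronwall's inequality for $\int Ve^{-\sqrt{1+|x|^2}}dx$ gives $V=0$. By density, $\mathcal S$ is positive in this case.

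**Step 3. If $\alpha\le2/p'$ or $\mathcal S$ is positive, then $\beta_p^+\ge2-\alpha$.** We first prove that
$$\langle h_\ell^+1_{\{\rho<r\}}\rangle_{p,J\times B_\ell(z)}\le NL^C(r/\ell)^{2-\alpha}+Ne^{-cL^2}\tag{5.3}$$
whenever $r\le\ell$, $|J|=\ell^2$, $L\ge1$ and $|z|\ge8L\ell$. We may assume $\rho(z)\le2\ell$, since otherwise the left side is zero.

Work on $J_0=\mathcal I\cap(\inf J-\ell^2,\sup J)$. Let $f=\ell^{-2}1_{\mathcal D\cap B_{4L\ell}(z)}$ and $u=\mathcal Sf$. On this ball, $\rho_\circ\sim|z|$ and $\rho\le6L\ell$. Since $\alpha>0$, admissibility gives
$$\|\rho^{\alpha-2}u\|_{L_p(J_0\times(\mathcal D\cap B_{4L\ell}(z)))}\le NL^C\ell^{\alpha-2+(d+2)/p}.$$
Since $\alpha<2$, it follows that
$$\langle u1_{\{\rho<r\}}\rangle_{p,J\times B_\ell(z)}\le NL^C(r/\ell)^{2-\alpha},\qquad\int_{J_0\times B_{4L\ell}(z)}|u|^p\le NL^C\ell^{d+2}.\tag{5.4}$$

We claim that $u^-\le Ne^{-cL^2}$ on $J_0\times B_{2L\ell}(z)$. This is trivial if $\mathcal S$ is positive. Otherwise (5.2) is available. Test it with the fundamental solution times a spatial cutoff that equals $1$ on $B_{3L\ell}(z)$ and is supported in $B_{4L\ell}(z)$. Since $|J_0|\le2\ell^2$, the Gaussian bounds for the fundamental solution and its gradient give
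$$V(t,x)\le N(L\ell)^{-d-2}e^{-cL^2}\int_{J_0\times B_{4L\ell}(z)}V,\qquad x\in B_{2L\ell}(z).$$
The claim follows from (5.4), with a smaller $c$.

Apply (G4) to $u+Ne^{-cL^2}$ in $O=\mathcal D\cap B_{2L\ell}(z)$. For $x\in B_\ell(z)$ and $t\in J$ with $[t-\ell^2,t]\subset\mathcal I$, we get, using (G5),
$$u(t,x)+Ne^{-cL^2}\ge\mathcal G^Of(t,x)\ge\mathbb P(\tau_O>\ell^2)\ge h_\ell^+(t,x)-Ne^{-cL^2}.$$
Together with (5.4), this proves (5.3).

Now let $|z|\ge2R$ and $|J|=R^2$, and let $R/r$ be large. Take $L=(R/r)^\varepsilon$ and $\ell=R/(8L)$, with $\varepsilon$ small. Cover $J\times B_R(z)$, with bounded overlap, by cylinders of size $\ell$ whose spatial centers lie in $B_R(z)$. Since $h_R^+\le h_\ell^+$, (5.3) bounds the left side of (2.3) by $N(r/R)^{2-\alpha-C\varepsilon}$. For bounded $R/r$ this bound is trivial. Letting $\varepsilon\to0$ completes the step.

**Step 4. $\mathcal S$ is positive.** Passing to the dual data if necessary, we may assume $\alpha\le2/p'$. By Step 2, only the case $\mu>2/p'$ remains. Then $\mu>2-d/p$, because $d\ge2$.

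By Lemma 4.2(ii), Step 3 applies to a slightly smaller $\alpha$, so $\alpha>2-\beta_p^+$. Thus (3.1) holds. If $f\ge0$ is bounded with compact support, Lemmas 3.1(ii) and 4.1 show that $\mathcal Gf\in E^0$. By uniqueness, $\mathcal Sf=\mathcal Gf\ge0$, and density gives positivity.

Consequently, Step 3 applies to every admissible pair. Also, by (G4), for every open $O\Subset\mathcal D$ and every bounded $g\ge0$ supported in $\overline O$,
$$\|w\rho^{-2}\mathcal G^Og\|_p\le N\|wg\|_p.\tag{5.5}$$

**Step 5. We have $\lambda_p^+\ge2-d/p-\mu$.** We may assume $\mu<2-d/p$. Parabolic scaling preserves $\mathcal D$, (2.1) and the constant in (5.5), so we take $R=1$ in (2.2). It suffices to consider intervals $J=(t_1,t_2)$ of length at most $1/2$ with $(t_1-1,t_2)\subset\mathcal I$.

Put $t_0=t_1-1/2$ and $\sigma=t-t_0$, and work on $(t_0,t_2)$. For $L\ge2$ and $O\Subset\mathcal D\cap B_L$, let
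$$v(t,x)=\int G^O(t,t_0,x,y)\,dy\le1.$$
Fix an integer $m\ge1$ with $\mu+2m-2\ge0$. The Chapman–Kolmogorov identity gives $\sigma^mv=m\,\mathcal G^O(\sigma^{m-1}v)$. For each $\varepsilon>0$,
$$\sigma^{m-1}\le\varepsilon\sigma^m\rho^{-2}+\varepsilon^{1-m}\rho^{2m-2}.$$
Insert this in (5.5). All norms are finite because $O\Subset\mathcal D$, so for small $\varepsilon$ the first term can be absorbed. We obtain
$$\|w\rho^{-2}\sigma^mv\|_p\le N\|w\rho^{2m-2}v\|_p\le NL^C,$$
where we used $w\rho^{2m-2}\le\rho_\circ^{\mu+2m-2}$.

Let $O$ increase to $\mathcal D\cap B_L$. On $J\times(\mathcal D\cap B_r)$, with $r\le1$, we have $1/2\le\sigma\le1$, and (G5) gives $h_1^+\le v+Ne^{-cL^2}$. On the same set $w\rho^{-2}\ge r^{\mu-2}$, because $\alpha<2$ and $\mu<2$. Therefore
$$\langle h_1^+\rangle_{p,J\times B_r}\le NL^Cr^{2-\mu-d/p}+Ne^{-cL^2}.$$
Take $L=2r^{-\varepsilon}$ with $\varepsilon>0$ arbitrarily small. This proves the assertion.

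**Step 6. Conclusion.** Steps 3–5 give the non-strict form of (3.1) for every admissible pair. Applied to the dual data, they give the non-strict form of (3.2). The admissible set is open by Lemma 4.2(ii), so all four inequalities are strict. ∎

## 6. The proofs of Propositions 2.3–2.5

*Proof of Proposition 2.3.* For Lipschitz cones and for convex cones,
$$|\{x\in\mathcal D\cap B_R(z):\rho(x)<r\}|\le NrR^{d-1},\qquad r\le R\le|z|/2.\tag{6.1}$$

**1. The upper bound.** Suppose that (2.3) holds for some $\beta>1+1/p$. Choose $[t_0,t_0+2R^2]\subset\mathcal I$, and put $v(t,x)=\int G(t,t_0,x,y)\,dy$ on $I=(t_0+R^2,t_0+2R^2)$. Then $v\le h_\ell^+$ for all $\ell\le R$.

For $U'\Subset\mathbb R^d\setminus\{0\}$, Hölder's inequality and (6.1) give
$$\int_{I\times U'}v1_{\{\rho<r\}}\le Nr^{\beta+1/p'}$$
for small $r$. Since $\beta+1/p'>2$, the function $\rho^{-2}v$ is integrable on $I\times(\mathcal D\cap U')$. Lemma 5.1(ii) gives $v=0$, which is false.

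**2. The lower bound.** Cones that are $C^1$ or convex have the following property; compare the exterior flatness condition in [S]. For every $\eta\in(0,1/2)$ there is $\kappa\in(0,1)$ such that, for $z\in\partial\mathcal D$ and $0<\ell\le\kappa|z|$, the set $\mathcal D\cap B_\ell(z)$ lies in a half space $\{(x-z)\cdot e>-\eta\ell\}$ with $|e|=1$.

Start $X$ within distance $\eta\ell/2$ of $z$, and let $\sigma_0$ be its exit time from that half space. The one-dimensional hitting estimate gives $\mathbb P(\sigma_0>s)\le N\eta\ell/\sqrt s$. Hence $\mathbb E(\sigma_0\wedge\ell^2)\le N\eta\ell^2$. By Doob's inequality,
$$\mathbb P\big(\tau_{\mathcal D}>\ell^2\wedge\tau_{B_\ell(z)}\big)\le\mathbb P(\sigma_0\ge\ell^2)+N\ell^{-2}\,\mathbb E(\sigma_0\wedge\ell^2)\le N_0\eta,\tag{6.2}$$
where $N_0=N_0(d,\nu_1,\nu_2)$. Given $\varepsilon>0$, fix $\eta$ with $N_0\eta\le(\eta/2)^{1-\varepsilon}$.

Let $|x|\ge R$ and $\rho(x)\le\ell_0:=\kappa R/2$, and let $z$ be a nearest boundary point. Put $\ell_k=(\eta/2)^k\ell_0$, and let $n$ be the largest index with $\rho(x)\le\ell_n$. Use (6.2) and the strong Markov property successively with $\ell=\ell_{n-1},\dots,\ell_0$. The total time used is less than $R^2$, so
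$$h_R^+(t,x)\le(N_0\eta)^n\le N(\rho(x)/R)^{1-\varepsilon}.$$
The last bound is trivial if $\rho(x)>\ell_0$. Together with (6.1), it gives $\beta_p^+\ge1-\varepsilon+1/p$. ∎

*Proof of Proposition 2.4.* (i) This is the classical computation for Brownian motion in cones [D, BS]. We recall it to track the constants. After a linear change of variables, $X$ is a Brownian motion $B$.

Let $Q(s,\omega)$ solve the Dirichlet heat equation on the new cross-section, with initial value $1$. The skew product representation gives
$$h_R^+=\mathbb E\,Q\Big(\tfrac12\int_0^{R^2}|B_s|^{-2}ds,\ \frac{x}{|x|}\Big).$$
We have $Q\ge e^{-\Lambda_As}\phi/\|\phi\|_\infty$ for a nonnegative first eigenfunction $\phi$. The $L_2\to L_\infty$ bound for the heat semigroup of the sphere gives $Q\le N(d,\Lambda)e^{-\Lambda s}$ for $0\le\Lambda\le\Lambda_A$.

If $\Lambda=\lambda(\lambda+d-2)$ with $\lambda\ge0$, the change of measure between Bessel processes gives
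$$\mathbb E\exp\Big(-\tfrac\Lambda2\int_0^{R^2}|B_s|^{-2}ds\Big)=|x|^\lambda\,\mathbb E\,\mathcal R_{R^2}^{-\lambda}.$$
Here $\mathcal R$ is a Bessel process of dimension $d+2\lambda$ started at $|x|$. The last expectation is at most $NR^{-\lambda}$, and at least $cR^{-\lambda}$ if $|x|\le CR$. Hence, when the time windows lie in $\mathcal I$,
$$h_R^+\le N(d,\nu_1,\nu_2,\lambda)(|x|/R)^\lambda\quad(0\le\lambda\le\lambda(A)),\qquad\langle h_R^+\rangle_{1,B_r}\ge c(r/R)^{\lambda(A)}\quad(r\le R).\tag{6.3}$$
This proves (i).

(ii) The first inequality is immediate. For the second, fix $t$ and consider $v(s,x)=\int G(s,t-R^2,x,y)\,dy$. It is the increasing limit of energy solutions on bounded smooth subdomains, all with values in $[0,1]$. By Caccioppoli's inequality it has locally finite energy and zero boundary trace. Applying (2.4) gives $h_R^+(t,x)\le K_0(|x|/R)^\lambda$ for $|x|<R/2$, so $\lambda_\infty^+\ge\lambda_c^+$.

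(iii) The idea is that, at most times, only a few scales distinguish $a$ from a constant matrix.

**1. One scale.** Choose $M\in(\lambda,\lambda_{\mathcal A})$ and put $\Psi(y)=(1+|y|)^M$. For $L\ge2$ and measurable $b:[0,1]\to\mathcal A$, define
$$Y_s=\frac yL+\int_0^s\sqrt{2b}\,dW,\qquad T_b(y)=\frac{\mathbb E[\Psi(Y_1);\ Y([0,1])\subset\mathcal D]}{\Psi(y)}.$$
Gaussian moment bounds give $T_b\le N_1$, with $N_1\ge1$, and $T_b(y)\le N_2L^{-M}$ for $|y|\ge L$. If $b$ is constant, Hölder's inequality and (6.3) give the latter bound for $|y|\le L$ as well. The constants do not depend on $L$. Fix a power $L$ of $2$ such that $N_2L^{-M}\le L^{-\lambda}/2$.

There is $\eta>0$ such that
$$\sup_{s\le1}\Big|\int_0^s(b-A)\Big|\le\eta\ \text{ for some }A\in\mathcal A\quad\Longrightarrow\quad T_b\le L^{-\lambda}.\tag{6.4}$$
Here matrices are measured by their largest entry in absolute value.

Otherwise there are $b_n$, whose primitives converge uniformly to $sA$ with $A\in\mathcal A$, and points $y_n\to y$ in $\overline B_L$ with $T_{b_n}(y_n)>L^{-\lambda}$. The associated Gaussian processes converge weakly in $C[0,1]$, and the variables $\Psi(Y_1)$ are uniformly integrable. The paths staying in $\overline{\mathcal D}$ form a closed set. By the exterior cone condition, almost every such path of the limit process stays in $\mathcal D$. Thus $L^{-\lambda}\le T_A(y)\le L^{-\lambda}/2$, a contradiction.

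**2. Counting bad scales.** Fix $r\le R$, and consider the dyadic intervals $r^22^j[i,i+1)$. Let $\mathbf a$ be a primitive of $a$. Call $I$ *bad* if $\mathbf a$ deviates somewhere on $3I$ from its chord over $3I$ by more than $\eta|I|/4$. For every dyadic $I_0$,
$$\sum_{I\subset I_0,\ I\text{ bad}}|I|\le N|I_0|.\tag{6.5}$$

This is a form of Jones's geometric lemma [J], and we include the short argument. For a bad $I$, choose an entry of the deviation and a point $t$ at which the deviation is largest. Let $s$ be the distance from $t$ to the nearer endpoint of $3I$. Then
$$|\mathbf a(t+s)+\mathbf a(t-s)-2\mathbf a(t)|\ge\eta|I|/4.$$
Since $\mathbf a$ is Lipschitz, $s\sim|I|$, and half of this bound persists on a square of side $c|I|$ about $(t,s)$. These squares have bounded overlap, and on them $t\pm s\in5I_0$. Now (6.5) follows from Plancherel's identity
$$\int_0^\infty\!\!\int_{\mathbb R}|g(t+s)+g(t-s)-2g(t)|^2\,\frac{dtds}{s^3}=c\|g'\|_{L_2}^2,$$
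applied to the entries of a primitive of $a1_{5I_0}$.

Let $\#(t)$ count the bad intervals of length at most $R^2$ that contain $t$. By (6.5) and the John–Nirenberg lemma for Carleson families, there is $c>0$ such that
$$\langle e^{c\#}\rangle_{1,J}\le N\qquad\text{whenever }|J|=R^2.\tag{6.6}$$

**3. Iteration.** Put $\ell_k=L^kr$ and $\sigma_k=\ell_1^2+\dots+\ell_k^2\le2\ell_k^2$. Let $n$ be the largest integer with $2\ell_n^2\le R^2$. We may assume $n\ge1$.

On the $k$-th stretch $[\sigma_{k-1},\sigma_k]$, the rescaled process $X/\ell_k$ has the form considered in part 1. The coefficients it uses lie over $3I_k$, where $I_k$ is the dyadic interval of length $2\ell_k^2$ containing $t$. The slope of the chord over $3I_k$ belongs to $\mathcal A$ by convexity. So (6.4) applies unless $I_k$ is bad.

Since $\Psi\ge1$, the Markov property yields
$$\sup_{B_r}h_R^+(t,\cdot)\le N(r/R)^\lambda(N_1L^\lambda)^{\#(t)}.$$
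By (6.6), for a sufficiently small $q\in(0,1]$, the mean over $J$ of $\sup_{B_r}(h_R^+)^q$ is at most $N(r/R)^{\lambda q}$. If (2.2) holds for $p=\infty$ with exponent $\lambda_0$, we conclude that
$$\langle h_R^+\rangle_{p,J\times B_r}^p\le N(r/R)^{\lambda_0(p-q)+\lambda q}.$$
This proves (iii). ∎

*Proof of Proposition 2.5.* Fix $t_*\in\mathcal I$ and $L\ge2$. Put
$$A_0=\tfrac12\operatorname{diag}(1,L^{-2}),\qquad A_1=\tfrac12\operatorname{diag}(L^{-2},1),$$
$$a(t)=A_{k\bmod2}\quad\text{if }L^{2k-2}\le|t-t_*|<L^{2k},\quad k\in\mathbb Z.$$
Positive diagonal matrices preserve $\mathcal D$, so $\lambda(A_0)=\lambda(A_1)=2/3$. Since $a$ is constant on some subinterval of $\mathcal I$, (6.3) gives $\lambda_p^+\le2/3$.

**1. A lower bound for survival.** Call the passage of $X$ through the times $t_*-L^{2k}<t\le t_*-L^{2k-2}$ *phase $k$*. The two coordinates are independent. In each phase one is fast and the other is slow, and their roles alternate.

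During phase $k$, the slow coordinate stays within distance less than $L^{k-1}$ of its starting value with probability at least $c_1=\mathbb P(\sup_{s\le1}|W_s^1|<1)$. The fast coordinate gains at least $L^k$ with probability at least $c_2=\mathbb P(W_1^1\ge2)$.

Suppose that at the start of the phase both coordinates are positive and the slow one is at least $L^{k-1}$. If both events occur, the slow coordinate stays positive, so the path stays in $\mathcal D$. The same starting condition then holds for phase $k+1$.

Take $t\in(t_*-L^{2m},t_*)$ and $x\in(2L^m,3L^m)^2$. With probability at least $c_1^2$, both coordinates stay above $L^m$ until phase $m+1$ begins. Hence, for $R=L^{m+n}/2$ and $n\ge1$,
$$h_R^+(t,x)\ge c_1^2(c_1c_2)^n.\tag{6.7}$$
Fix $m+n$ so that the time windows lie in $\mathcal I$, put $r=5L^m$, and let $n\to\infty$. The points $(t,x)$ above fill a fraction at least $cL^{-2n}$ of a cylinder $J\times B_r$ with $|J|=R^2$. Therefore
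$$\lambda_p^+\le\frac2p+\frac{\log(1/(c_1c_2))}{\log L},\qquad1<p\le\infty.$$
For large $L$ the last term is at most $\varepsilon$.

**2. An upper bound for survival.** Let $\delta(t)$ be the distance from $t$ to the set $\{t_*\}\cup\{t_*\pm L^{2k}:k\in\mathbb Z\}$. The coefficient is constant on $(t-\delta(t),t)$. So (6.3) and monotonicity in $R$ give, for $0\le\lambda\le2/3$,
$$h_R^+(t,x)\le N|x|^\lambda\big(R^{-\lambda}+\delta(t)^{-\lambda/2}\big).$$
The jump points form two geometric sequences. Hence, for $|J|=R^2$ and $0<\xi<1$,
$$|\{t\in J:\delta(t)<\xi R^2\}|\le N\xi\log(2/\xi)R^2.$$
It follows that $\langle\delta^{-\lambda/2}\rangle_{p,J}\le NR^{-\lambda}$ if $\lambda p<2$. Thus $\lambda_p^+\ge\min\{2/3,2/p\}$.

The coefficient is symmetric about $t_*$, so the same bounds hold for the sign $-$. ∎

**Remark 6.1.** For coefficients that are constant on finitely many time layers, Kozlov and Nazarov proved that $\lambda_c^\pm$ equals the least of the exponents $\lambda(A)$ of the layers. They asked whether this persists for infinitely many layers whose endpoints tend to $\pm\infty$ [KN, Section 2].

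It does not. Take $\mathcal I=\mathbb R$, and replace the coefficient above by $A_0$ on $|t-t_*|<1$. Then (6.7) still holds with $m=0$ and every $n\ge1$. Hence $\lambda_c^\pm\le\varepsilon$, although every layer has exponent $2/3$.
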